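\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mb}{\overline{\mathrm{M}}}
\newcommand{\Mznb}{\Mb_{0,n}}
\newcommand{\Mk}{\Mb_{0,(1/k)^n}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{On the effectivity of F-nef divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The F-conjecture is false, but it is not known whether every F-nef divisor on $\Mznb$ is effective, or dually, whether the conjecture holds for movable curves. We prove the following cases, in arbitrary characteristic. For large $n$, on a Hassett space with $n$ equal weights of sum at most $(\log n)^{1/13}$, every nonzero F-nef divisor invariant under a doubly transitive group is big. The symmetry can be replaced by two numerical conditions, under which the F-conjecture itself still fails. On $\Mznb$, an F-nef divisor whose marked points interact weakly is effective to leading order. The sections are obtained from a dimension count in the graphical algebra.
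\end{abstract}

\maketitle

\section{Introduction}

A nef divisor on a projective variety is a limit of effective divisors. So when a conjectural description of the nef cone turns out to be too large, one may still ask whether the proposed cone lies in the effective cone.

We consider this problem for the moduli space $\Mznb$ of stable $n$-pointed rational curves, $n\ge5$. Divisors are $\QQ$-divisor classes. We write $B_I$ for the boundary divisors and $B$ for their sum. The class of a one-dimensional boundary stratum, or \emph{F-curve}, is determined by a partition of $[n]=\{1,\dots,n\}$ into four nonempty parts. We denote it by $F(I,J,K)$, the fourth part being understood. A divisor is \emph{F-nef} if its degree on every F-curve is nonnegative.

The F-conjecture \cite{GKM02} predicted that F-nef divisors are nef. It holds for $n\le8$ \cite{KM13,FM25}. For $S_n$-invariant divisors and $n\le19$, Moon and Swinarski proved semi-ampleness by finding enough monomials in the graphical algebra \cite{MS16}. Fedorchuk and Mellit showed that the $S_n$-invariant conjecture is equivalent to the general one \cite{FM25}. Recently Alexeev disproved both, in every characteristic \cite{Ale26a,Ale26b}. His counterexamples are very special curves, and they leave the following question open.

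\begin{question}\label{q:main}
Is every F-nef divisor on $\Mznb$ effective? In particular, is every movable curve class a nonnegative combination of F-curves?
\end{question}

Gibney, Keel and Morrison asked for more, namely an effective sum of boundary divisors \cite[Question 0.13]{GKM02}. Pixton showed that this is impossible for $n\ge12$ \cite{Pix13}. Thus the monomials used in \cite{MS16}, which define boundary divisors, cannot settle Question \ref{q:main}. On the positive side, Keel and McKernan proved that every nonzero $S_n$-invariant F-nef divisor is big \cite[Theorem 1.3]{KM13}. Without symmetry, it is not even known which nef divisors are big. This is the problem of classifying the fibrations of $\Mznb$, studied by Bruno and Mella \cite{BM11}.

\subsection{Results}

For $k<n/2$, let $\Mk$ be Hassett's moduli space in which at most $k$ points may collide \cite{Has03}. A divisor on it is F-nef if its pull-back to $\Mznb$ is. On these spaces, we extend the theorem of Keel and McKernan from $S_n$ to all doubly transitive groups.

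\begin{theorem}\label{thm:transitive}
Let $n$ be sufficiently large, let $2<n/k\le(\log n)^{1/13}$, and let $G\subset S_n$ be doubly transitive. Over any algebraically closed field, every nonzero $G$-invariant F-nef divisor on $\Mk$ is big.
\end{theorem}

The group may have only $n(n-1)$ elements. The space of invariant divisors then has dimension exponential in $n$, while for $S_n$ its dimension is less than $n/2$.

\begin{corollary}\label{cor:movable}
In the situation of Theorem \ref{thm:transitive}, every $G$-invariant movable curve class on $\Mk$ is a nonnegative combination of images of F-curves.
\end{corollary}

The group is used only to verify two numerical conditions. To state them, let $1\le|I|\le n/2$. Let $C_I$ be the class of the curve $\PP^1\to\Mznb$ obtained from a general configuration on the affine line by multiplying the points indexed by $I$ by a parameter $t$. For instance, $C_{\{i\}}$ is the fiber of the map forgetting $i$. Put
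\[
 d_i=D\cdot C_{\{i\}},\qquad d=\max_i d_i .
\]

\begin{definition}\label{def:interaction}
For $i\ne j$, order $[n]\setminus\{i\}$ uniformly at random, and let $A$ be the set of elements preceding $j$. The \emph{interaction} of $i$ and $j$ is
\[
 \iota_{ij}=\EE\bigl[D\cdot F(\{i\},\{j\},A)\bigr],
\]
where an F-curve with an empty part is zero. For $D\neq0$ F-nef, let $\eta(D)$ be the maximum of $\iota_{ij}/d_i$ over all $i\ne j$ with $d_i>0$.
\end{definition}

We will see that $\sum_{j\ne i}\iota_{ij}=d_i$. So $1/(n-1)\le\eta(D)\le1$, and $\eta(D)$ is small when no single point accounts for much of the degree on a forgetful fiber.

\begin{theorem}\label{thm:big}
There is an absolute constant $K$ with the following property. Let $0<\epsilon\le1/4$, and let $D$ be a nonzero F-nef divisor on $\Mznb$ such that
\begin{enumerate}
\item $D\cdot F(I,J,L)=0$ whenever $|I|+|J|+|L|\le\epsilon n$;
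\item $D\cdot C_I\ge\epsilon d|I|$ whenever $1\le|I|\le n/2$;
\item $\eta(D)\le\exp(-K\epsilon^{-12})$.
\end{enumerate}
Then $D$ is big over any algebraically closed field.
\end{theorem}

Condition (1) holds for pull-backs from $\Mk$ with $k\ge\epsilon n$. Divisors satisfying all three conditions need not be nef (Example \ref{ex:notnef}). Without (1) and (2), we obtain an estimate valid for all F-nef divisors.

\begin{theorem}\label{thm:leading}
There is an absolute constant $K$ such that, for every nonzero F-nef divisor $D$ on $\Mznb$ and over any algebraically closed field,
\[
 D+tB\quad\text{is big for}\quad t\ge\frac{K\,nd}{\sqrt{\log(e/\eta(D))}} .
\]
\end{theorem}

The trivial bound for $t$ has order $nd$. Thus $D$ is effective to leading order as $\eta(D)\to0$.

We do not settle Question \ref{q:main} in general. Our theorems are asymptotic in $n$, and they give nothing new when $\eta(D)$ is bounded away from zero.

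\subsection{Idea of the proof}

As in \cite{MS16}, we regard sections of $D$ as $\SL_2$-invariants of $n$ points on $\PP^1$ with prescribed vanishing along the diagonals. An invariant has the required vanishing if its Newton polytope lies in a certain polytope $P_D$, contained in a box. If $P_D$ contains almost all lattice points of the central slice of the box, then such an invariant exists by counting dimensions. This step is modeled on the construction of auxiliary polynomials in Diophantine approximation (compare \cite{FW94}).

The main task is to show that F-nefness forces $P_D$ to be this large. It is the base polytope of a submodular function, so every ordering of $[n]$ gives a vertex by Edmonds' greedy algorithm \cite{Edm70}. Given a random point of the box, we order $[n]$ by its coordinates. An inequality of Talagrand \cite{Tal94} shows that each coordinate of the resulting vertex is nearly determined by its position in the ordering. The F-inequalities then show that the vertex is at least as spread out as the random point. The use of sharp thresholds together with double transitivity follows \cite{FK96,KKM17}.

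\subsection{Structure of the paper}

Section \ref{sec:submodular} attaches a submodular function to an F-nef divisor. Section \ref{sec:counting} gives the counting criterion, and Section \ref{sec:greedy} contains the estimate for a random point. The theorems are proved in Section \ref{sec:results}. In Section \ref{sec:comparison} we compare our divisors with nef divisors and with effective boundary divisors.

\section{Submodular functions}\label{sec:submodular}

In this section we rewrite the F-inequalities in the form that we need. For a vector $x=(x_i)$ we write $x(I)=\sum_{i\in I}x_i$.

Call $b:2^{[n]}\to\QQ$ \emph{symmetric} if $b(\emptyset)=0$ and $b(I)=b(I^c)$. Write $b_i=b(\{i\})$. The symbol $b(I)$ always means the value of this function. Set
\[
 D(b)=\sum_I b(I)B_I-\sum_{i=1}^n b_i\psi_i ,
\]
where each boundary divisor occurs once. Every divisor has this form. For a weighting $w$ of the edges of the complete graph on $[n]$, let $\cut_w(I)=\sum_{i\in I,\,j\notin I}w_{ij}$. By Keel's relations, $D(b)=0$ if and only if $b=\cut_w$ for some rational weighting $w$ (\cite{Kee92}, \cite[Lemma 2.3.3]{Fed14}).

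For disjoint sets $I$ and $J$, put
\[
 u(I,J)=b(I)+b(J)-b(I\cup J).
\]
The standard formula for the degree on an F-curve (see \cite[Section 2]{FM25}) becomes
\begin{equation}\label{eqn:F}
 D(b)\cdot F(I,J,L)=u(I,J\cup L)-u(I,J)-u(I,L).
\end{equation}
The right side vanishes if one of the four parts is empty. If $b$ is read as an entropy, the nonnegativity of \eqref{eqn:F} is the monogamy of mutual information of \cite{HHM13}.

Adding $\cut_w$ to $b$ adds $2w_{ij}$ to $u(\{i\},\{j\})$. So every divisor $D$ equals $D(b)$ for a unique $b$ such that $b(\{i,j\})=b_i+b_j$ for all $i\ne j$. We call it the \emph{normalized function} of $D$.

\begin{lemma}\label{lem:degree}
If $b$ is the normalized function of $D$, then $D\cdot C_I=2b(I)$. In particular $d_i=2b_i$.
\end{lemma}

\begin{proof}
Let $|I|\ge2$. The curve meets $B_I$ at $t=0$ and $t=\infty$, and it meets $B_{\{i,j\}}$ once for each $i\in I$, $j\notin I$. Blowing up these collisions in $\PP^1\times\PP^1$, we find $\psi_i\cdot C_I=|I^c|$ for $i\in I$ and $\psi_j\cdot C_I=|I|$ for $j\notin I$. The contributions of the pairs and of the $\psi$-classes cancel. If $I=\{i\}$, the degree is $\sum_{j\ne i}(b_i+b_j)-(n-3)b_i-\sum_{j\ne i}b_j=2b_i$.
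\end{proof}

\begin{definition}
A divisor is \emph{fiber-nef} if it has nonnegative degree on every F-curve having a part of size one.
\end{definition}

These F-curves lie in fibers of forgetful maps. We define $\eta(D)$ for a fiber-nef divisor as before. Theorems \ref{thm:big} and \ref{thm:leading} will be proved under this weaker assumption. For $A\subset[n]\setminus\{i\}$, write $u_i(A)=u(\{i\},A)$.

\begin{lemma}\label{lem:basic}
Let $D$ be fiber-nef, with normalized function $b$.
\begin{enumerate}
\item The function $u_i$ is superadditive on disjoint sets, nondecreasing, and takes values in $[0,d_i]$. If $A\sqcup A'=[n]\setminus\{i\}$, then $u_i(A)+u_i(A')=d_i$.
\item The function $b$ is submodular and nonnegative. If $D\ne0$, then $d>0$.
\item With $A$ as in Definition \ref{def:interaction}, $\iota_{ij}=\EE[u_i(A\cup\{j\})-u_i(A)]$. Hence $\sum_{j\ne i}\iota_{ij}=d_i$.
\item Under condition (1) of Theorem \ref{thm:big}, $u_i(A)=0$ for $|A|\le\epsilon n-1$, and $b(I)=\sum_{i\in I}b_i$ for $|I|\le\epsilon n$.
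\end{enumerate}
\end{lemma}

\begin{proof}
Superadditivity is \eqref{eqn:F}. Since $u_i$ vanishes on singletons, it is nonnegative, and hence nondecreasing. The last identity in (1) follows from the symmetry of $b$, and it gives the upper bound.

The increment $b(A\cup\{i\})-b(A)=b_i-u_i(A)$ is nonincreasing in $A$, which is submodularity. Therefore $2b(I)=b(I)+b(I^c)\ge0$ and $b(I)\le\sum_{i\in I}b_i$. This proves (2).

By \eqref{eqn:F}, $D\cdot F(\{i\},\{j\},A)=u_i(A\cup\{j\})-u_i(A)$. Summing along an ordering gives (3), and induction on $|A|$ gives (4).
\end{proof}

The next lemma is the only place in the proofs of our theorems where the other F-curves are needed.

\begin{lemma}\label{lem:cells}
Let $D$ be F-nef, with normalized function $b$. Let $\mathcal P$ be the partition of $[n]$ into the cells of the Venn diagram of $I_1,\dots,I_r$. Then
\[
 \sum_{P\in\mathcal P}b(P)\le2\sum_{l=1}^r b(I_l).
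\]
\end{lemma}

\begin{proof}
By submodularity $u\ge0$. By \eqref{eqn:F}, $u$ is superadditive, and hence nondecreasing, in each argument. Refining any partition by a set $I$ increases the sum of the values of $b$ on its parts by
\[
 \sum_P u(P\cap I,P\setminus I)\le\sum_P u(P\cap I,I^c)\le u(I,I^c)=2b(I).
\]
Now start from the trivial partition, for which the sum is $b([n])=0$.
\end{proof}

\section{A counting criterion for effectivity}\label{sec:counting}

In this section we work over $\QQ$. This is enough for our purposes. Indeed, $\Mznb$ is smooth and projective over $\ZZ$, and all divisor classes are defined over $\ZZ$. So effectivity and bigness pass to every field by semicontinuity.

Let $s_1,\dots,s_n$ be positive integers. Let $Z_1,\dots,Z_n$ be independent, with $Z_i$ uniform on $\{-s_i,\dots,s_i\}$. Put
\[
 p(s)=\Pr\bigl(Z([n])=0\bigr)-\Pr\bigl(Z([n])=-1\bigr).
\]

\begin{proposition}\label{prop:count}
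Let $a$ be a symmetric function with $a_i=s_i$ for all $i$. Suppose that
\[
 \Pr\bigl(Z([n])=0\text{ and }Z(I)>a(I)\text{ for some }I\bigr)<p(s).
\]
Then $D(a)$ is effective.
\end{proposition}

\begin{proof}
Let $W_j$ be spanned by the monomials $\prod x_i^{s_i+z_i}$ with $|z_i|\le s_i$ and $z([n])=j$. Let $W'\subset W_0$ be spanned by those monomials for which $z(I)\le a(I)$ for all $I$. The assumption says that $\dim W'>\dim W_{-1}$. So the operator $\sum\partial/\partial x_i$ kills some nonzero $f\in W'$, and $f$ is invariant under simultaneous translation of the variables.

In the representation $\mathrm H^0((\PP^1)^n,\mathcal O(2s_1,\dots,2s_n))$, the vector $f$ has weight zero and is killed by the lowering operator. Hence it is $\SL_2$-invariant. By the first fundamental theorem (see \cite[Section 2]{MS16}), it is a linear combination of graphical monomials $\prod_{i<j}(x_i-x_j)^{w_{ij}}$ with $\sum_{j\neq i}w_{ij}=2s_i$. Fix one such monomial $f_w$, and let $w_I$ be its number of edges inside $I$. Then $f/f_w$ is a regular function on $\mathrm M_{0,n}$. Since $\cut_w(I)=2s(I)-2w_I$,
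\begin{equation}\label{eqn:rep}
 D(a)=D(a-\tfrac12\cut_w)=\sum_I\bigl(a(I)-s(I)+w_I\bigr)B_I .
\end{equation}

To compute the order of $f/f_w$ along $B_I$, substitute $x_i=y+tx_i'$ for $i\in I$, with all other quantities general. This arc meets $B_I$ transversally at $t=0$. The order of $f_w$ in $t$ is $w_I$. For $f$, we may translate all variables by $-y$. Every monomial of $f$ has degree
\[
 s(I)+z(I)=s(I)-z(I^c)\ge s(I)-a(I)
\]
in the variables indexed by $I$. Therefore $f/f_w$ has order at least $s(I)-a(I)-w_I$ along $B_I$. Adding $\mathrm{div}(f/f_w)$ to \eqref{eqn:rep} gives an effective divisor.
\end{proof}

\begin{lemma}\label{lem:p}
If $1\le s_i\le S$ for all $i$, then
\[
 p(s)\ge\frac1{18\pi S^3n^{3/2}}-2\exp\Bigl(-\frac n{18S^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\phi_i(\theta)=\EE\cos(\theta Z_i)$. Fourier inversion gives
\[
 p(s)=\frac1{2\pi}\int_{-\pi}^{\pi}(1-\cos\theta)\prod_i\phi_i(\theta)\,d\theta .
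\]
We use $x^2/3\le1-\cos x\le x^2/2$ for $|x|\le1$. For $|\theta|\le1/S$ the integrand is nonnegative. For $|\theta|\le1/(S\sqrt n)$ the product is at least $(1-\frac1{2n})^n\ge\frac12$, and this range gives the first term.

For $1/S\le|\theta|\le\pi$, group the terms of $\sum_{|k|\le s_i}e^{\sqrt{-1}k\theta}$ into $s_i$ consecutive pairs and one remaining term. We obtain
\[
 |\phi_i(\theta)|\le\frac{2s_i\cos(\theta/2)+1}{2s_i+1}\le1-\frac1{18S^2},
\]
which gives the second term.
\end{proof}

\section{Random greedy vertices}\label{sec:greedy}

Throughout this section, $D$ is a nonzero fiber-nef divisor with normalized function $b$, and $\eta=\eta(D)$. We scale $D$ so that $d=2$, that is, $\max b_i=1$. The letters $K_1,K_2,\dots$ denote absolute constants.

Let $v_1,\dots,v_n$ be independent and uniform on $[0,1]$. We compare two random vectors:
\[
 z_i=b_i(1-2v_i),\qquad g_i=b_i-u_i(\{j:v_j<v_i\}).
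\]
The first is uniform in the box $\prod[-b_i,b_i]$. The second is the greedy vertex of \cite{Edm70}. Almost surely the $v_i$ are distinct, and then
\begin{equation}\label{eqn:greedy}
 g(I)\le\sum_{i\in I}\bigl(b_i-u_i(\{j\in I:v_j<v_i\})\bigr)=b(I)\qquad\text{for all }I.
\end{equation}
If $b_i=0$, then $z_i=g_i=0$, and such indices play no role below. If $b_i>0$, put
\[
 \gamma_i(t)=\frac1{d_i}\,\EE\,u_i(\{j\ne i:v_j<t\}),\qquad h_i(t)=b_i(1-2\gamma_i(t)).
\]
Thus $\gamma_i$ is a polynomial, and $h_i(v_i)=\EE[g_i\mid v_i]$.

The first lemma is a continuous analogue of the inequalities used by Keel and McKernan in the $S_n$-invariant case.

\begin{lemma}\label{lem:margin}
Let $Q_i(\theta)=\theta^2-2\int_0^\theta\gamma_i$. Then $Q_i\ge0$ on $[0,1]$. If condition (1) of Theorem \ref{thm:big} holds and $n\ge32/\epsilon^2$, then
\[
 Q_i(\theta)\ge\frac{\epsilon^2}8\min(\theta,1-\theta)^2 .
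\]
\end{lemma}

\begin{proof}
We omit the index $i$. Apply Lemma \ref{lem:basic}(1) to the sets $\{j\neq i:v_j<s\}$ and $\{j\neq i:s\le v_j<\theta\}$. This gives $\gamma(s)+\gamma(\theta-s)\le\gamma(\theta)$ and $\gamma(s)+\gamma(1-s)=1$. Integrating the inequality over $s\in[0,\theta]$, we obtain $2\int_0^\theta\gamma\le\theta\gamma(\theta)$. Equivalently, $Q(\theta)/\theta^2$ is nonincreasing. The identity gives $Q(1)=0$ and $Q(\theta)=Q(1-\theta)$. Hence $Q\ge0$, and $Q(\theta)/(1-\theta)^2$ is nondecreasing.

Now assume condition (1), and let $t\le\epsilon/2$. By Lemma \ref{lem:basic}(4), $\gamma(t)$ is at most the probability that a binomial variable with parameters $(n-1,t)$ exceeds $\epsilon n-1$. By Chebyshev's inequality,
\[
 \gamma(t)\le\frac{tn}{(\epsilon n/4)^2}\le\frac t2 .
\]
So $Q(\epsilon/2)\ge\epsilon^2/8$. For $0<\theta\le1/2$, the two monotonicity properties give $Q(\theta)/\theta^2\ge4Q(1/2)\ge Q(\epsilon/2)$. The case $\theta\ge1/2$ follows by symmetry.
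\end{proof}

To show that $g_i$ is close to $h_i(v_i)$, we use the following result.

\begin{theorem}[{\cite[Theorem 1.5]{Tal94}}]\label{thm:talagrand}
Give $\{0,1\}^N$ the product measure in which each coordinate is $1$ with probability $t\in(0,1)$. For a real function $f$, let $\Delta_jf$ be $f$ minus its average over the $j$-th coordinate. Then
\[
 \Var(f)\le K_1\log\frac2{t(1-t)}\sum_j\frac{\|\Delta_jf\|_2^2}{\log\bigl(e\|\Delta_jf\|_2/\|\Delta_jf\|_1\bigr)} ,
\]
where terms with $\Delta_jf=0$ are omitted.
\end{theorem}

\begin{lemma}\label{lem:concentration}
For every $i$ with $b_i>0$, we have $\EE|g_i-h_i(v_i)|\le K_2/\sqrt{\log(e/\eta)}$.
\end{lemma}

\begin{proof}
Let $f=u_i/d_i$, a nondecreasing function with values in $[0,1]$. Write $\gamma=\gamma_i$ and $A_t=\{j\ne i:v_j<t\}$. By the Cauchy--Schwarz inequality, it suffices to prove
\begin{equation}\label{eqn:var}
 \int_0^1\Var f(A_t)\,dt\le\frac{K_3}{\log(e/\eta)} .
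\end{equation}
Put $\partial_jf(A)=f(A\cup\{j\})-f(A\setminus\{j\})\in[0,1]$. Let $\alpha_j(t)=\EE\,\partial_jf(A_t)$ and $M(t)=\max_j\alpha_j(t)$. Differentiating the polynomial $\gamma$ gives $\gamma'=\sum_j\alpha_j$. Conditioning on $v_j$ in Lemma \ref{lem:basic}(3) gives $\int_0^1\alpha_j=\iota_{ij}/d_i\le\eta$.

\emph{Step 1: a bound for the variance.} Let $q=t(1-t)$ and $y=\EE(\partial_jf(A_t))^2$, so that $\alpha_j^2\le y\le\alpha_j$. Then $\|\Delta_jf\|_2^2=qy$ and $\|\Delta_jf\|_1=2q\alpha_j\le\sqrt q\,\alpha_j$. So the $j$-th summand in Theorem \ref{thm:talagrand} is at most $qy/\log(e\sqrt y/\alpha_j)$. This expression increases with $y$ for $y\ge\alpha_j^2$, so it is at most $2q\alpha_j/\log(e/\alpha_j)$. Since $q\log(2/q)$ is bounded,
\begin{equation}\label{eqn:var2}
 \Var f(A_t)\le\frac{K_4\,\gamma'(t)}{\log(e/M(t))} .
\end{equation}
If $M(t)=0$, the variance is zero.

\emph{Step 2: $M(t)$ is small for most $t$.} Let $\ell=\sqrt\eta$ and $t<1-\ell$. Both $\EE f(A_t\cup\{j\})$ and $\varphi_j(t)=\EE f(A_t\setminus\{j\})$ are nondecreasing in $t$. Hence for $s\in[t,t+\ell]$,
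\[
 \alpha_j(s)\ge\alpha_j(t)-\bigl(\varphi_j(t+\ell)-\varphi_j(t)\bigr).
\]
Restricting the nonnegative variable $f(A_{t+\ell})-f(A_t)$ to the event $v_j>t+\ell$ gives
\[
 \gamma(t+\ell)-\gamma(t)\ge(1-t-\ell)\bigl(\varphi_j(t+\ell)-\varphi_j(t)\bigr).
\]
We integrate the first inequality over $s$ and use the second. The result is
\[
 M(t)\le\sqrt\eta+\frac{\gamma(t+\ell)-\gamma(t)}{1-t-\ell} .
\]
The integral of $\gamma(t+\ell)-\gamma(t)$ over $[0,1-\ell]$ is at most $\ell$. So this increment exceeds $\eta^{1/4}$ only on a set of measure at most $\eta^{1/4}$. Discard that set, together with all $t>1-2\eta^{1/8}$. We have discarded measure at most $3\eta^{1/8}$, and $M(t)\le2\eta^{1/8}$ for the remaining $t$.

By \eqref{eqn:var2} and $\int_0^1\gamma'=1$, the left side of \eqref{eqn:var} is at most $3\eta^{1/8}+8K_4/\log(e/\eta)$. This proves \eqref{eqn:var}.
\end{proof}

We can now control all of the exponentially many inequalities $z(I)\le b(I)$ at once. For $0\le\tau\le1/2$, let
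\[
 V_\tau=\max_{I\subset[n]}\bigl(z(I)-(1-\tau)b(I)\bigr).
\]

\begin{proposition}\label{prop:typical}
Let $\delta=1/\sqrt{\log(e/\eta)}$.
\begin{enumerate}
\item $\EE V_0\le K_2\delta n$.
\item If condition (1) of Theorem \ref{thm:big} holds and $n\ge32/\epsilon^2$, then $\EE V_\tau\le(K_2\delta+4\tau^2/\epsilon^2)n$.
\item For $\lambda>0$, $\Pr(V_\tau>\EE V_\tau+\lambda n)\le\exp(-\lambda^2n/2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I^*$ be the first maximizer in some fixed ordering of the subsets. By \eqref{eqn:greedy},
\[
 V_\tau\le\sum_{i\in I^*}\bigl(z_i-(1-\tau)h_i(v_i)\bigr)+\sum_i|g_i-h_i(v_i)|,
\]
where the indices with $b_i=0$ are omitted. By Lemma \ref{lem:concentration}, the second sum has expectation at most $K_2\delta n$.

For the first sum, fix $i$ and all $v_j$ with $j\ne i$. The maximum over the sets containing $i$ is $z_i$ plus a constant. The maximum over the other sets is constant. So there is $\theta\in[0,1]$ such that $i\in I^*$ for $v_i<\theta$ and $i\notin I^*$ for $v_i>\theta$. The conditional expectation of the contribution of $i$ is therefore
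\[
 b_i\int_0^\theta\bigl(1-2t-(1-\tau)(1-2\gamma_i(t))\bigr)dt
 =b_i\bigl(\tau\theta(1-\theta)-(1-\tau)Q_i(\theta)\bigr).
\]
We apply Lemma \ref{lem:margin}. For $\tau=0$ this quantity is nonpositive, which proves (1). In case (2), with $x=\min(\theta,1-\theta)$, it is at most $b_i(\tau x-\epsilon^2x^2/16)\le4\tau^2/\epsilon^2$.

Changing one $v_i$ changes $V_\tau$ by at most $2$. So (3) is the bounded differences inequality \cite{McD89}.
\end{proof}

\section{Effectivity results}\label{sec:results}

We keep the notation and the normalization $d=2$ of Section \ref{sec:greedy}. Given positive integers $s_i$, we realize the variables of Section \ref{sec:counting} as
\[
 Z_i=s_i-\lfloor(2s_i+1)v_i\rfloor .
\]
Then $|Z_i-s_i(1-2v_i)|\le1$. Hence, for any $S>0$,
\begin{equation}\label{eqn:round}
 |Z_i-Sz_i|\le1+|s_i-Sb_i| .
\end{equation}
Note also that a combination of all boundary divisors with strictly positive coefficients is big, because an ample class is a linear combination of boundary divisors.

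\begin{proof}[Proof of Theorem \ref{thm:big}]
By Lemma \ref{lem:basic}(3) and condition (3), $n>\exp(K\epsilon^{-12})$. We take $K$ so large that $n\ge32/\epsilon^2$ and $K_2\delta\le\epsilon^6/128$. Apply Proposition \ref{prop:typical} with $\tau=\epsilon^4/16$ and $\lambda=\epsilon^6/128$. Outside an event $\mathcal E$ of probability at most $\exp(-2^{-15}\epsilon^{12}n)$, we have $V_\tau\le\epsilon^6n/32$.

Call $I$ \emph{small} if $|I|\le\epsilon n$, and \emph{balanced} if neither $I$ nor $I^c$ is small. By condition (2) and Lemma \ref{lem:degree}, a balanced set has $b(I)\ge\epsilon^2n$. So outside $\mathcal E$, every balanced set satisfies
\begin{equation}\label{eqn:room}
 z(I)\le b(I)-\tau\epsilon^2n+\frac{\epsilon^6n}{32}=b(I)-\frac{\epsilon^6n}{32} .
\end{equation}

Let $S=\lceil256\epsilon^{-6}\rceil$ and $s_i=\lfloor Sb_i\rfloor-2$. Condition (2) gives $b_i\ge\epsilon$, so $1\le s_i\le S$. The remainders $r_i=Sb_i-s_i$ lie in $[2,3)$. Define a symmetric function $a$ by
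\[
 a(I)=\begin{cases}s(I)&\text{if $I$ is small},\\ Sb(I)-4n&\text{if $I$ is balanced}.\end{cases}
\]
Suppose that $Z([n])=0$. If $I$ or $I^c$ is small, then $Z(I)\le a(I)$ holds automatically. If $I$ is balanced, it holds outside $\mathcal E$ by \eqref{eqn:round} and \eqref{eqn:room}. Since $n>\exp(K\epsilon^{-12})$, a large absolute $K$ ensures that
\[
 \exp(-2^{-15}\epsilon^{12}n)+2\exp\Bigl(-\frac n{18S^2}\Bigr)<\frac1{18\pi S^3n^{3/2}} .
\]
By Proposition \ref{prop:count} and Lemma \ref{lem:p}, $D(a)$ is effective.

It remains to show that $SD-D(a)=D(Sb-a)$ is big. By Lemma \ref{lem:basic}(4), the function $Sb-a$ equals $r(I)$ on small sets. It equals $4n$ on balanced sets. Put
\[
 w_{ij}=\frac1{n-2}\Bigl(r_i+r_j-\frac{r([n])}{n-1}\Bigr).
\]
Then $w_{ij}>0$ and $\sum_{j\ne i}w_{ij}=r_i$. So $\cut_w(I)<r(I)<3n$ whenever $|I|\ge2$. Thus $Sb-a-\cut_w$ vanishes on singletons and is positive on every set indexing a boundary divisor. Hence $D(Sb-a)$ is big, and so is $D$.
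\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transitive}]
We pull the divisor back to $\Mznb$, call it $D$, and apply Theorem \ref{thm:big} with $\epsilon=(\log n)^{-1/13}$. The reduction morphism contracts $F(I,J,L)$ when $|I|+|J|+|L|\le k$. Since $k\ge\epsilon n$, condition (1) holds.

The normalized function is $G$-invariant, by its uniqueness. So $b_i=1$ for all $i$, and all interactions are equal. Hence $\eta(D)=1/(n-1)$, and condition (3) holds for large $n$.

For condition (2), let $0<x=|I|/n\le1/2$. Choose independently
\[
 r=\lceil x^{-1}\log(4/\epsilon)\rceil\le2x^{-1}\log(4/\epsilon)
\]
random $G$-translates of $I$. By double transitivity, each translate separates two given points with probability $2|I||I^c|/(n(n-1))\ge x$. So the cell of the Venn diagram containing a given point has expected size at most $1+ne^{-xr}\le\epsilon n/2$. By Markov's inequality, for some choice of the translates at least $n/2$ points lie in cells $P$ with $|P|\le\epsilon n$. These cells have $b(P)=|P|$, and the other cells have $b(P)\ge0$. Lemma \ref{lem:cells} gives $n/2\le2r\,b(I)$. Therefore, for large $n$,
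\[
 b(I)\ge\frac{|I|}{8\log(4/\epsilon)}\ge\epsilon|I| .
\]
By Lemma \ref{lem:degree}, this is condition (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:movable}]
Suppose that an invariant movable class $C$ lies outside the polyhedral cone spanned by the images of F-curves. Then some F-nef divisor is negative on $C$, and so is its average over $G$. This average is big by Theorem \ref{thm:transitive}, which contradicts the movability of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leading}]
Since $\eta\ge1/(n-1)$, we have $1/\sqrt{\log(en)}\le\delta\le1$. By Proposition \ref{prop:typical}, outside an event of probability at most $\exp(-\delta^2n/2)$,
\[
 z(I)\le b(I)+(K_2+1)\delta n\qquad\text{for all }I.
\]
Let $S=\lceil1/\delta\rceil$ and $s_i=\lfloor Sb_i\rfloor+1\le S+1$. Let $t\ge(K_2+3)\delta n$ be rational. Define $a_i=s_i$, and $a(I)=S(b(I)+t)$ for $2\le|I|\le n-2$. By \eqref{eqn:round}, $Z(I)\le a(I)$ for all these $I$ outside the same event. The inequalities for the remaining $I$ are automatic when $Z([n])=0$.

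If $n$ exceeds an absolute constant $n_0$, Lemma \ref{lem:p} shows that Proposition \ref{prop:count} applies. The classes $\psi_i$ are effective, so
\[
 S(D+tB)=D(a)+\sum_i(s_i-Sb_i)\psi_i
\]
is effective. Increasing $t$ makes it big.

For $n\le n_0$ we use the trivial bound. We have $b\ge0$, $b_i\le1$ and $\sum\psi_i=\sum_I\frac{|I||I^c|}{n-1}B_I$, so $D+nB$ is big. Since $\delta$ is bounded below in this range, it suffices to enlarge $K$.
\end{proof}

\begin{remark}
Condition (2) cannot be removed from Theorem \ref{thm:big}. Split $[n]$ into two halves, and add the pull-backs of the symmetric polarizations of the two quotients $(\PP^1)^{n/2}/\!/\SL_2$. For large even $n$, this nef divisor satisfies (1) and (3) with $\epsilon=1/4$. Its Iitaka dimension is $n-6$. We do not know whether condition (3) can be removed.
\end{remark}

\section{Comparison to other cones}\label{sec:comparison}

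We first show that the F-conjecture fails among the divisors of Theorem \ref{thm:big}. The construction is a distance function in the sense of \cite{Ale26b}. The verification of the F-inequalities follows the cut-and-paste argument of \cite{HHM13}.

\begin{example}\label{ex:notnef}
By \cite[Corollary 1.2]{Ale26a}, in characteristic zero there is an F-nef divisor $D(\beta)$ on some $\Mb_{0,m}$ which is not nef. Start from its normalized function, add the cut function of the complete graph, and rescale. We may then assume that $\beta$ is submodular and that $0<\beta_0\le\beta(Y)\le1$ for all nonempty proper $Y\subset[m]$.

Let $n=mN$ with $N\ge4$, and split $[n]$ into $m$ blocks of size $N$. For $Y\subset[m]$, let $\widehat Y$ be the corresponding union of blocks. Define
\[
 b(I)=\min_{Y\subset[m]}\bigl(N\beta(Y)+|I\,\triangle\,\widehat Y|\bigr).
\]
Then $b(I)=|I|$ for $|I|\le N/2$, so $b$ is normalized. Also $b(I)\ge\min(|I|,|I^c|,N\beta_0)$. Thus conditions (1) and (2) hold with $\epsilon=\beta_0/(2m)$. Since $b(\widehat Y)=N\beta(Y)$, the pull-back of $D(b)$ under the attaching map $\Mb_{0,m}\to\Mznb$ is $ND(\beta)$. So $D(b)$ is not nef.

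We claim that $D(b)$ is F-nef. Let $A_0,A_1,A_2,A_3$ partition $[n]$, and let $Y_l$ be a minimizer for $A_0\cup A_l$, $l=1,2,3$. Index the eight cells of the Venn diagram of $Y_1,Y_2,Y_3$ by $\{0,1\}^3$. Let $X_0,\dots,X_3$ be the cells $111,100,010,001$. These four words have pairwise Hamming distance two. Counting point by point, we obtain
\[
 \sum_{l=0}^3|A_l\,\triangle\,\widehat X_l|\le\sum_{l=1}^3|(A_0\cup A_l)\,\triangle\,\widehat Y_l| .
\]
So it suffices to prove $\sum\beta(X_l)\le\sum\beta(Y_l)$.

On unions of the eight cells, some of which may be empty, $\beta$ defines an F-nef divisor on $\Mb_{0,8}$. Every such divisor is an effective boundary \cite[Theorem 1.3]{FM25}. Hence there is a weighting $w$ of pairs of cells with $\cut_w\le\beta$, with equality on single cells. The subadditivity of $\beta$ forces $w\ge0$. By the same remark on Hamming distances, the desired inequality holds for the cut function of each edge. It therefore holds for $\cut_w$, and then for $\beta$.

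Finally, $b$ is invariant under permutations within the blocks. So $\eta(D(b))\le1/(N-1)$, and condition (3) holds for large $N$.
\end{example}

Next we compare with the cone of effective boundary divisors. For fiber-nef divisors, the bound of Theorem \ref{thm:leading} cannot be obtained from graphical monomials.

\begin{example}\label{ex:RM}
Let $n=2^{2r+1}$ with $r\ge1$. Consider the binary Reed--Muller code of polynomials of degree at most $r$ on $\mathbb F_2^{2r+1}$, which is self-dual. Let $\rho(I)$ be the dimension of its projection to the coordinates in $I$. By self-duality, $b(I)=\rho(I)-|I|/2$ is symmetric. It is normalized, because there are no codewords of weight one or two, and $d=1$.

We have $u_i(A)=1$ if some codeword supported in $A\cup\{i\}$ is nonzero at $i$, and $u_i(A)=0$ otherwise. The supports of two codewords cannot meet in exactly one point. So $u_i$ is superadditive, and $D(b)$ is fiber-nef. The affine group is doubly transitive, so $\eta=1/(n-1)$. The proof of Theorem \ref{thm:leading} shows that $D(b)+tB$ is big for some $t=O(n/\sqrt{\log n})$.

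Suppose on the other hand that $D(b)+tB$ is an effective boundary. Then there is a weighting $w$ with all vertex degrees $1/2$ and $\cut_w(H)\le b(H)+t$ for each of the $n-1$ linear hyperplanes $H$. Each pair of points is separated by $n/2$ of these hyperplanes, so the average of $\cut_w(H)$ exceeds $n/8$. The projection of the code to $H$ is the Reed--Muller code of degree $r$ in $2r$ variables, so $b(H)=\frac12\binom{2r}r=o(n)$. Hence $t\ge(1/8-o(1))n$.
\end{example}

\begin{thebibliography}{KKM17}

\bibitem[Ale26a]{Ale26a}
V. Alexeev. The F-conjecture is false. arXiv:2612.44920.

\bibitem[Ale26b]{Ale26b}
V. Alexeev. Counterexamples to the F-conjecture in positive characteristic. arXiv:2612.44928.

\bibitem[BM11]{BM11}
A. Bruno and M. Mella. On some fibrations of $\overline M_{0,n}$. arXiv:1105.3293.

\bibitem[Edm70]{Edm70}
J. Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and their Applications}, pages 69--87. Gordon and Breach, 1970.

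\bibitem[Fed14]{Fed14}
M. Fedorchuk. Semiampleness criteria for divisors on $\overline M_{0,n}$. arXiv:1407.7839.

\bibitem[FK96]{FK96}
E. Friedgut and G. Kalai. Every monotone graph property has a sharp threshold. \emph{Proc. Amer. Math. Soc.}, 124:2993--3002, 1996.

\bibitem[FM25]{FM25}
M. Fedorchuk and A. Mellit. Symmetric and non-symmetric F-conjectures are equivalent. arXiv:2507.12434.

\bibitem[FW94]{FW94}
G. Faltings and G. W\"ustholz. Diophantine approximations on projective spaces. \emph{Invent. Math.}, 116:109--138, 1994.

\bibitem[GKM02]{GKM02}
A. Gibney, S. Keel, and I. Morrison. Towards the ample cone of $\overline M_{g,n}$. \emph{J. Amer. Math. Soc.}, 15:273--294, 2002.

\bibitem[Has03]{Has03}
B. Hassett. Moduli spaces of weighted pointed stable curves. \emph{Adv. Math.}, 173:316--352, 2003.

\bibitem[HHM13]{HHM13}
P. Hayden, M. Headrick, and A. Maloney. Holographic mutual information is monogamous. \emph{Phys. Rev. D}, 87:046003, 2013.

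\bibitem[Kee92]{Kee92}
S. Keel. Intersection theory of moduli space of stable $n$-pointed curves of genus zero. \emph{Trans. Amer. Math. Soc.}, 330:545--574, 1992.

\bibitem[KKM17]{KKM17}
S. Kudekar, S. Kumar, M. Mondelli, H. Pfister, E. \c{S}a\c{s}o\u{g}lu, and R. Urbanke. Reed--Muller codes achieve capacity on erasure channels. \emph{IEEE Trans. Inform. Theory}, 63:4298--4316, 2017.

\bibitem[KM13]{KM13}
S. Keel and J. McKernan. Contractible extremal rays on $\overline M_{0,n}$. In \emph{Handbook of Moduli, Vol. II}, pages 115--130. Int. Press, 2013.

\bibitem[McD89]{McD89}
C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics, 1989}, pages 148--188. Cambridge Univ. Press, 1989.

\bibitem[MS16]{MS16}
H.-B. Moon and D. Swinarski. On the $S_n$-invariant F-conjecture. arXiv:1606.02232.

\bibitem[Pix13]{Pix13}
A. Pixton. A nonboundary nef divisor on $\overline M_{0,12}$. \emph{Geom. Topol.}, 17:1317--1324, 2013.

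\bibitem[Tal94]{Tal94}
M. Talagrand. On Russo's approximate zero-one law. \emph{Ann. Probab.}, 22:1576--1587, 1994.

\end{thebibliography}

\end{document}
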